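\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\let\scr=\mathcal
\def\A{\mathbb A}
\def\P{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\m}{\mathfrak m}
\newcommand{\PSh}{\mathcal P}
\newcommand{\Spc}{\mathcal S\mathrm{pc}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Grp}{\mathrm{Grp}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Lm}{L_{\mathrm{mot}}}
\newcommand{\Gr}{\mathrm{Gr}}
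\newcommand{\Grat}{\mathrm{Gr}^{\mathrm{rat}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wequi}{\simeq}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Affine Grassmannians and $\Gm$-loops of arbitrary algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every smooth group $G$ of finite type over a field, the
$\A^1$-derived $\Gm$-loop space $R^{\A^1}\Omega_\Gm G$ is canonically
motivically equivalent to the affine Grassmannian $\Gr_G$. Bachmann showed this
for isotropic reductive groups. We deduce the same equivalence for all
reductive group schemes over regular schemes over a field, and over rings of
integers. We also compute the motive of $R^{\A^1}\Omega_\Gm G$, with the
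characteristic inverted, for every reductive group over a perfect field.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, and let $\Spc(k)_*$ be the $\infty$-category of pointed
motivic spaces over it. For a pointed presheaf $\scr X$ on smooth $k$-schemes
put
\[ (\Omega_\Gm \scr X)(X) =
   \fib\big(\scr X(\Gm \times X) \xrightarrow{1^*} \scr X(X)\big). \]
The right adjoint of $\Gm \wedge (-)$ on $\Spc(k)_*$ is given by
$R^{\A^1}\Omega_\Gm \scr X = \Omega_\Gm \Lm \scr X$. It is hard to compute,
because the motivic localization $\Lm$ has to be applied first.

Bachmann \cite{Bac} carried out this computation for \emph{isotropic reductive}
groups $G$, that is, for reductive groups such that every almost $k$-simple
factor of the derived group contains $\Gm$. The answer is the affine
Grassmannian $\Gr_G$. His proof starts from the theorem of Asok, Hoyois and
Wendt \cite{AHW2, AHW3} that for such groups $\Lm G$ agrees with the singular
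construction $\Sing G$ on smooth affine schemes. Later work has strengthened
the ingredients. \v{C}esnavi\v{c}ius \cite{Ces} described $\Gr_G$ as a quotient
of loop groups over any ring, and Guo and Liu \cite{GL} extended the theorem of
Asok--Hoyois--Wendt to mixed characteristic, still for isotropic groups.

This method cannot reach the remaining reductive groups. Balwe and Sawant
\cite{BS}, and Balwe, Hogadi and Sawant \cite[\S3]{BHS}, showed that $\Sing G$
computes the motivic localization of a reductive group \emph{only} if $G$ is
isotropic. We show here that Bachmann's equivalence nevertheless holds for
every smooth algebraic group. The proof uses no explicit model of $\Lm G$.

\subsection*{Classical analog}
Topology suggests that isotropy should play no role. Let $G$ be semisimple and
simply connected over $\mathbb R$. Theorems of Quillen identify
$\Gr_G(\mathbb C)$ with $\Omega G(\mathbb C)$, and $\Gr_G(\mathbb R)$ with
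$\Omega(G(\mathbb C)/G(\mathbb R))$, up to homotopy \cite{Mit}. The second
statement is true for every real form. For the compact form both sides are
contractible.

\subsection*{Main result}
For a smooth $k$-group $G$, let $\Gr_G(A)$ be the set of isomorphism classes of
$G$-torsors on $\A^1_A$ together with a trivialization away from the origin.
For affine $G$ this is the usual affine Grassmannian. As in \cite{Bac},
$\rho(\Gr_G) \in \Spc(k)_*$ is obtained by restricting to smooth affine schemes
and applying $\Lm$.

\begin{theorem*}[See Theorem \ref{thm:main}]
Let $k$ be any field and $G$ any smooth $k$-group scheme of finite type. There
is a canonical equivalence of pointed motivic spaces
\[ R^{\A^1}\Omega_\Gm G \wequi \rho(\Gr_G). \]
\end{theorem*}

The group need not be isotropic, reductive, connected or affine, and the field
may be finite or imperfect. Even smoothness is no real restriction; see Remark
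\ref{rmk:nonsmooth}.

\subsection*{Organisation and further results}
We attach to every presheaf of groups $\scr G$ a sheaf $\Grat(\scr G)$, which
should be thought of as parametrizing $\scr G$-torsors on the affine line
trivialized outside an unspecified finite subscheme. Our main technical result,
Theorem \ref{thm:invariance}, says that $\Grat$ preserves motivic equivalences.
Its geometric input is a moving lemma for Voevodsky's framed correspondences of
level one, which occupies Section \ref{sec:moving}. The definition of $\Grat$
is modelled on the Ran version of the Beilinson--Drinfeld Grassmannian, and its
use is inspired by the contractibility of spaces of rational maps \cite{Gai}
and by nonabelian Poincar\'e duality \cite{GaL}.

In Section \ref{sec:loops} we prove Theorem \ref{thm:invariance}. We deduce
that $\Omega_\Gm$ commutes with $\Lm$ on every sheaf of groups whose torsors
satisfy Horrocks' theorem over \emph{henselian} local rings (Theorem
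\ref{thm:horrocks}). In Section \ref{sec:grassmann} we check that all smooth
groups have this property. For this we use the classification of torsors on
$\P^1$ due to Bouthier, \v{C}esnavi\v{c}ius and Scavia \cite{BCS}.

Section \ref{sec:main} contains the main theorem and two consequences.
Corollary \ref{cor:base} treats arbitrary reductive group schemes over regular
schemes over a field, and over Dedekind rings with finite residue fields. We do
not settle the question over general base schemes. Corollary \ref{cor:motive}
expresses the motive of $R^{\A^1}\Omega_\Gm G$, for $G$ reductive, in terms of
twisted flag varieties.

\subsection*{Language and models}
We use $\infty$-categories throughout. Let $\PSh$ be the $\infty$-category of
presheaves of spaces on \emph{connected} smooth affine $k$-schemes. We evaluate
a presheaf on a disjoint union by taking the product, and on a filtered colimit
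of smooth algebras by taking the colimit. The Nisnevich sheaves
$\Shv \subset \PSh$ extend uniquely to all smooth $k$-schemes. A \emph{stalk
ring} is the henselization of a local ring of a smooth $k$-scheme. Evaluation
at stalk rings detects equivalences in $\Shv$, and it preserves colimits and
finite limits.

The functor $\Lm$ is the colimit of the iterates of $L_\Nis \Sing$. It
preserves finite products, and it preserves the fibre of any map whose target
is a pointed motivic space \cite[Proposition 3.15]{Hoy}. The map
$\scr X \to \Lm \scr X$ is surjective on sheaves of connected components
\cite[\S2, Corollary 3.22]{MV}.

\subsection*{Notation}
For a function $h$ on a scheme $W$ we write $V(h)$ for its zero locus and $W_h$
for the complement. If $\gamma \in W(O)$ is a point with values in a ring $O$,
then $h(\gamma) \in O$ is the pullback of $h$. Likewise $I(\gamma) \subset O$
is the ideal generated by the pullback of an ideal $I$.

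\section{A moving lemma}
\label{sec:moving}

Let $R$ be a stalk ring with maximal ideal $\m$ and residue field $\kappa$. For
a closed point $x \in \A^1_\kappa$, let $O_x$ be the henselization of
$\A^1_R = \Spec R[t]$ at $x$. It is again a stalk ring. We put
\[ \bar O_x = O_x/\m O_x, \qquad O_x^\circ = (O_x)_{\m O_x}. \]
The first ring is a discrete valuation ring. The second is a filtered colimit
of local rings of smooth $k$-schemes. It is usually not henselian, and this is
the reason we need a moving lemma. We record a standard form of Weierstrass
preparation.

\begin{lemma} \label{lem:weierstrass}
Let $c \in O_x$ be a nonunit with nonzero image in $\bar O_x$. There is a monic
$f \in R[t]$ with $fO_x = cO_x$ and $R[t]/f \cong O_x/c$. In particular
$O_x^\circ$ is obtained from $O_x$ by inverting all monic polynomials.
\end{lemma}
\begin{proof}
The ring $O_x/c$ is the henselization of a quasi-finite $R$-algebra at a point
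over $\m$, so it is finite over $R$. It is flat, since $c$ is a nonzerodivisor
modulo $\m$. Its reduction modulo $\m$ is a quotient of $\kappa[t]$. Hence it
has a basis $1, t, \dots, t^{d-1}$, and equals $R[t]/f$ with $f$ monic. As
$R[t]/f$ is henselian local with closed point $x$, it also equals $O_x/f$.
\end{proof}

\begin{definition}
The objects of the category $\scr T$ are the pairs $T = (W,h)$, where $W$ is a
smooth affine $k$-scheme and $h \in \scr O(W)$ is a nonzerodivisor. Morphisms
are morphisms of the associated pointed presheaves $W/W_h \in \PSh_*$, which we
also denote by $T$. We let $\Fr(T)$ be the sheaf of sets whose sections over
$X$ are the sections of $L_\Nis T$ over $\P^1_X$ that are trivial along
$\infty$. We write
\[ \Phi: \PSh(\scr T) \to \Shv \]
for the colimit-preserving extension of $\Fr$ to presheaves of spaces on
$\scr T$.
\end{definition}

Concretely, on each connected component $Y$ of $W'$, a morphism
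$(W',h') \to (W,h)$ is either \emph{trivial}, or is given by a map $Y \to W$
which carries $Y_{h'}$, but not all of $Y$, into $W_h$.

By Voevodsky's lemma \cite[Appendix A.1]{EHKSY}, a section of $L_\Nis T$ over a
smooth scheme is a triple $(Z, Y, \gamma)$, where $Z$ is a closed subset, $Y$
is an \'etale neighbourhood of $Z$, and $\gamma: Y \to W$ satisfies
$\gamma^{-1}V(h) = Z$ as sets. Triples are taken up to refining $Y$. For
elements of $\Fr(T)(X)$ the subset $Z \subset \A^1_X$ is finite over $X$.

An \emph{arc} in $T$ over $R$, with centre $x$, is a point $\gamma \in W(O_x)$
such that $h(\gamma)$ is a nonunit with nonzero image in $\bar O_x$. An arc
restricts to a point of $W_h(O_x^\circ)$.

\begin{lemma} \label{lem:stalks}
Let $R$ be a stalk ring.
\begin{enumerate}
\item $\Fr(T)(R)$ is the set of finite sets of arcs in $T$ with distinct
centres. A morphism of $\scr T$ acts by composition, discarding those arcs
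whose image is trivial or is not an arc.
\item For $F \in \PSh(\scr T)$ we have
\[ \Phi(F)(R) \wequi \colim F\Big(\coprod_{x \in \Sigma} (Y_x, h_x)\Big). \]
The colimit is filtered. It runs over finite sets $\Sigma$ of closed points of
$\A^1_\kappa$, and over connected $(Y_x,h_x) \in \scr T$ such that
$(Y_x, (Y_x)_{h_x})$ approximates $(\Spec O_x, \Spec O_x^\circ)$. In particular
$\Phi$ preserves finite limits.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A closed subscheme $Z \subset \A^1_R$ finite over $R$ is a disjoint union
of henselian local schemes. So the henselization of $\A^1_R$ along $Z$ is
$\coprod \Spec O_x$, taken over the closed points of $Z$. Thus a triple
determines a finite set of arcs, and is determined by it. Every such set occurs
by Lemma \ref{lem:weierstrass}. The bijection is given by restricting a section
to the stalks $T(O_x)$, whence its functoriality.

(2) If $R$ is a stalk ring of $X$, we let $Y_x$ run through the connected
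affine \'etale neighbourhoods of $x$ in $\A^1_X$, and $h_x$ through the
functions on $Y_x$ which are nonzero in $\bar O_x$. When $\Sigma$ is enlarged,
the transition morphism is trivial on the new components. For representable $F$
the formula is a restatement of (1), and both sides preserve colimits in $F$.
\end{proof}

It follows that a sieve $S$ on $T \in \scr T$ gives a subsheaf
\begin{equation} \label{eq:sieve}
 \Phi(S) \wequi \colim_{(T' \to T) \in S} \Fr(T')
\end{equation}
of $\Fr(T)$, and that $\phi^{-1}\Phi(S) = \Phi(\phi^*S)$ for every
$\phi: T' \to T$. We need two kinds of sieves on $T = (W,h)$. Each is defined
by a condition on the components $Y \subset W'$ on which $(W',h') \to T$ is
nontrivial.
\begin{itemize}
\item For a subpresheaf $U \subset W_h$, we ask that $Y_{h'} \to W_h$ factor
through $U$. The resulting subsheaf $\Fr^U(T)$ consists stalkwise of the sets
of arcs all of which restrict to elements of $U(O_x^\circ)$.
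\item For an ideal $I \subset \scr O(W)$ and a function $g \in \scr O(W)$
dividing a power of $h$, we ask that $I\scr O(Y_{h'}) = (1)$ or
$I\scr O(Y) \subset g\scr O(Y)$. The resulting subsheaf $\Fr^{I,g}(T)$ consists
stalkwise of the sets of arcs all of which satisfy
\begin{equation} \label{eq:dichotomy}
 I(\gamma) \not\subset \m O_x \qquad\text{or}\qquad
 I(\gamma) \subset g(\gamma) O_x.
\end{equation}
\end{itemize}
When $g$ is a high power of $h$, condition \eqref{eq:dichotomy} says that the
arc either avoids $V(I)$ generically, or stays very close to it.

\begin{definition}
A subsheaf $A \subset \Fr(T)$ is \emph{large} if
$\phi^{-1}A \to \Fr(T')$ is a motivic equivalence for every morphism
$\phi: T' \to T$ of $\scr T$.
\end{definition}

\begin{lemma} \label{lem:large}
Let $S$ be a sieve on $T$ and $A \subset \Fr(T)$ a subsheaf.
\begin{enumerate}
\item If $A$ is large and $A \subset \Phi(S)$, then $\Phi(S)$ is large.
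\item If $\Phi(S)$ is large and $\phi^{-1}A$ is large for all $\phi \in S$,
then $A \cap \Phi(S)$ is large.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypotheses are stable under pullback. So it suffices to show that the
inclusion into $\Fr(T)$ is a motivic equivalence. By \eqref{eq:sieve} and
universality of colimits in $\Shv$, the map $A \cap \Phi(S) \to \Phi(S)$ is the
colimit over $\phi \in S$ of the maps $\phi^{-1}A \to \Fr(T')$. In both cases
it is therefore a motivic equivalence. Now use two-out-of-three.
\end{proof}

\begin{lemma}[moving lemma] \label{lem:moving}
The subsheaves $\Fr^{I,g}(T) \subset \Fr(T)$ are large.
\end{lemma}
\begin{proof}
Let $\phi: (W',h') \to T$. Define $(I',g')$ to be the pullback of $(I,g)$ on
the nontrivial components, and $((1),1)$ on the others. Then $g'$ is invertible
on $W'_{h'}$, so it divides a power of $h'$. Moreover
$\phi^{-1}\Fr^{I,g} = \Fr^{I',g'}$: if an arc $\gamma$ is discarded by $\phi$,
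then $g'(\gamma)$ is a unit, so \eqref{eq:dichotomy} holds for it. It is thus
enough to show that $A := \Fr^{I,g}(T) \to \Fr(T)$ is a motivic equivalence.
Replacing $I$ by $(1)$ on the components of $W$ where it vanishes does not
change $A$. We may therefore choose a nonzerodivisor $b \in I$.

\emph{Step 1: the homotopies.} Choose a closed embedding $W \subset \A^m$.
Since $W$ is smooth, there are an affine \'etale map $\tilde W \to \A^m$ which
is an isomorphism over $W$, and a retraction $r: \tilde W \to W$
\cite[Tag 07M7]{Stacks}. Consider the Taylor expansion
\[ b(r(w+y)) = \sum_{\alpha \in \mathbb N^m} b_\alpha(w)\, y^\alpha, \qquad
   b_\alpha \in \scr O(W). \]
At a geometric point $w$ of $W$, this series is the image of $r^*b$ in the
completed local ring of $\tilde W$. It restricts to $b \ne 0$ in the completed
local ring of $W$. So the $b_\alpha$ have no common zero. Choose $e \ge 2$ such
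that those with $|\alpha| < e$ generate the unit ideal.

As in Nagata's proof of Noether normalization, we use exponents which separate
monomials. Put $d_i = e^m + e^{i-1}$ for $1 \le i \le m$. Expanding in base $e$
shows:
\begin{equation} \label{eq:exponents}
\text{the numbers $d \cdot \alpha$ with $|\alpha| < e$ are distinct and
$< e^{m+1}$; all other $d \cdot \alpha$ are $\ge e^{m+1}$.}
\end{equation}

For $n \ge 2$, let $E_n \to W \times \A^1$ be the pullback of $\tilde W$ along
\[ W \times \A^1 \to \A^m, \qquad (w,\lambda) \mapsto
   w + \lambda \cdot \big(h(w)^{nd_1}, \dots, h(w)^{nd_m}\big), \]
and let $\sigma_n: E_n \to W$ be induced by $r$. Over the closed subscheme
$V(\lambda h^n)$, the map $E_n \to W \times \A^1$ is an isomorphism and
$\sigma_n$ is the projection. Thus $\sigma_n^*h = uh$ with
$u \equiv 1 \pmod{\lambda h}$. After inverting $u$, the triple
$(V(h) \times \A^1, E_n, \sigma_n)$ defines a pointed map
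$T \wedge \A^1_+ \to L_\Nis T$, which is the canonical one at $\lambda = 0$.
We obtain a morphism of sheaves
\[ H_n: \Fr(T) \times \A^1 \to \Fr(T) \]
which is the identity at $\lambda = 0$. On stalks, for $\lambda \in R$, it
replaces each arc $\gamma$ by an arc $\gamma'$ with the same centre, and
\begin{equation} \label{eq:moved}
 \gamma' \equiv \gamma \pmod{\lambda h(\gamma)^n}, \qquad
 b(\gamma') = \sum_\alpha b_\alpha(\gamma)\, \lambda^{|\alpha|}\,
 h(\gamma)^{n\, d \cdot \alpha}.
\end{equation}
We read the second formula in the completion of $\bar O_x$.

\emph{Step 2: general position.} Let $X$ be smooth affine and
$a \in \Fr(T)(X)$. We claim that for all sufficiently large $n$, the section
$H_n(a) \in \Fr(T)(X \times \A^1)$ has the following properties.
\begin{enumerate}
\item[(i)] Its restriction to $X \times \Gm$ lies in $A$.
\item[(ii)] If $a$ lies in $A$, then so does $H_n(a)$.
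\end{enumerate}
Represent $a$ by a triple whose neighbourhood $Y \to \A^1_X$ is of finite type.
For a function $c$ on $Y$, the Hasse derivatives $\partial_t^{[j]}c$, $j \ge 0$,
generate an ideal sheaf. Since $Y$ is Noetherian, those with $j < n_0$ suffice,
for some $n_0$. So at any point of any geometric fibre of $Y \to X$, the order
of vanishing of $c$ is either less than $n_0$ or infinite. Apply this to the
pullbacks of the finitely many $b_\alpha$ with $|\alpha| < e$. Passing to a
geometric point can only increase a finite order, and keeps it finite. Write
$v$ for the valuation of $\bar O_x$. We conclude that for $n$ large, every arc
$\gamma$ of every pullback of $a$ to a stalk ring satisfies
\begin{equation} \label{eq:bound}
 v(b_\alpha(\gamma)) < n \quad\text{or}\quad v(b_\alpha(\gamma)) = \infty
 \qquad (|\alpha| < e).
\end{equation}
We also take $n$ so large that $gh$ divides $h^n$.

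Now let $R$ be a stalk ring of $X \times \A^1$, let $\lambda \in R$ be the
coordinate, and let $\gamma$ be an arc of $a$ over $R$. Put
$\nu = v(h(\gamma))$, so that $1 \le \nu < \infty$.

Suppose first that $\lambda$ is a unit. Some $b_\alpha(\gamma)$ with
$|\alpha| < e$ is a unit. By \eqref{eq:exponents}, among all $\alpha$ with
$v(b_\alpha(\gamma)) < \infty$ there is then a unique one, say $\beta$,
minimizing $d \cdot \alpha$, and $|\beta| < e$. By \eqref{eq:bound}, the
corresponding term of \eqref{eq:moved} has valuation less than
$n\nu(d \cdot \beta + 1)$. All other terms have valuation at least
$n\nu(d \cdot \beta + 1)$. Hence $b(\gamma') \notin \m O_x$, and $\gamma'$
satisfies the first alternative of \eqref{eq:dichotomy}. This proves (i).

For (ii) it remains to treat $\lambda \in \m$. Then
$\gamma' \equiv \gamma \pmod{\m O_x}$, so the first alternative passes from
$\gamma$ to $\gamma'$. Since $gh$ divides $h^n$, the element $g(\gamma')$ is a
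unit multiple of $g(\gamma)$, and
$I(\gamma') \subset I(\gamma) + g(\gamma)O_x$. So the second alternative passes
to $\gamma'$ as well.

\emph{Step 3: conclusion.} Let $X$ be smooth affine. Let $K$ be a finite
simplicial subset of $\Sing \Fr(T)(X)$, and put $K' = K \cap \Sing A(X)$.
Choose $n$ such that (i) and (ii) hold for all nondegenerate simplices
$a \in \Fr(T)(X \times \Delta^p)$ of $K$. Then $H_n$ induces a simplicial
homotopy $K \times \Delta^1 \to \Sing \Fr(T)(X)$. It starts at the inclusion,
ends in $\Sing A(X)$ by (i), and keeps $K'$ inside $\Sing A(X)$ by (ii). Every
map of pairs from a disc and its boundary to
$(|\Sing \Fr(T)(X)|, |\Sing A(X)|)$ factors through some $(|K|, |K'|)$. Hence
$\Sing A \to \Sing \Fr(T)$ is an objectwise equivalence.
\end{proof}

Arcs which stay close to $V(I)$ are handled by a variant of the Newton lemma of
Tougeron and Elkik \cite{Elk}.

\begin{lemma} \label{lem:newton}
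Let $T = (W,h) \in \scr T$, and let $V \to W_h$ be an affine \'etale map with a
section over the closed subscheme defined by an ideal $I \subset \scr O(W)$.
There is an $N$ such that for every arc $\gamma$ with
$I(\gamma) \subset h(\gamma)^N O_x$, the point $\gamma \in W_h(O_x^\circ)$
lifts to $V$.
\end{lemma}
\begin{proof}
Write $\scr O(V) = \scr O(W_h)[z_1, \dots, z_l]/(P_1, \dots, P_l)$, with
Jacobian matrix $J$ invertible on $V$ \cite[Tag 00U9]{Stacks}. After a
translation the section is $z = 0$. Choose a matrix $M$ over $\scr O(W_h)$ with
$J(0)M \equiv 1$ modulo $I$. Then
\[ P(Mz) = c + (1+E)z + Q(z), \]
where $c$ and $E$ have entries in $I\scr O(W_h)$, and $Q$ has only terms of
degree at least $2$. Choose $j \ge 0$ such that $h^jc$ and $h^jE$ have entries
in $I$, and $h^jQ$ has coefficients in $\scr O(W)$. Put $N = 2j+2$. After
pullback along $\gamma$, the system $h^{-j-1}P(h^{j+1}Mz)$ has coefficients in
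$O_x$ and is congruent to $z$ modulo $h(\gamma)$. By Hensel's lemma it has a
zero in $O_x$. Thus $P$ has a zero in $O_x[1/h(\gamma)] \subset O_x^\circ$.
\end{proof}

The following is what we will use in the sequel.

\begin{proposition} \label{prop:cover}
If $T = (W,h) \in \scr T$ and $U \subset W_h$ is a Nisnevich covering sieve,
then $\Fr^U(T)$ is large.
\end{proposition}
\begin{proof}
The sieve $U$ contains an affine Nisnevich cover $V \to W_h$. There are closed
subschemes $\emptyset = B_0 \subset B_1 \subset \dots \subset B_n = W_h$ such
that $V$ has a section over each $B_i \setminus B_{i-1}$
\cite[\S3, Lemma 1.5]{MV}. We argue by induction on $n$, for all $T$ at once.
If $n \le 1$ then $\Fr^U(T) = \Fr(T)$.

Let $n \ge 2$. Put $I = \ker(\scr O(W) \to \scr O(B_1))$ and take $N$ from
Lemma \ref{lem:newton}. Let $S$ be the sieve defining $\Fr^{I,h^N}(T)$. By
Lemma \ref{lem:moving}, $\Phi(S)$ is large.

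Let $\phi: T' = (W',h') \to T$ lie in $S$. Call a component $Y$ of $W'$
\emph{distant} if $\phi$ is nontrivial on it and $Y_{h'}$ avoids $B_1$. Define
$V' \to W'_{h'}$ to be the pullback of $V$ over the distant components, and the
identity over the others. This cover splits over a filtration of length $n-1$.
If $U'$ is the sieve it generates, then $\Fr^{U'}(T')$ is large by induction.

We have $\Fr^{U'}(T') \subset \phi^{-1}\Fr^U(T)$. For arcs in distant
components this is clear. Any other arc is either discarded by $\phi$, or is
sent to an arc to which Lemma \ref{lem:newton} applies. So
$\phi^{-1}\Fr^U(T)$ is large by Lemma \ref{lem:large}(1). As $\phi \in S$ was
arbitrary, Lemma \ref{lem:large}(2) shows that $\Fr^U(T) \cap \Phi(S)$ is
large. By Lemma \ref{lem:large}(1), so is $\Fr^U(T)$.
\end{proof}

\section{$\Gm$-loops of groups}
\label{sec:loops}

Let $\Grp$ be the $\infty$-category of group objects in $\PSh$. For a morphism
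$\scr H \to \scr G$ in $\Grp$, we write $\scr G/\scr H$ for the objectwise
homotopy orbits. This is the fibre of the map $B\scr H \to B\scr G$ of
objectwise classifying spaces, and also the realization of the bar construction
$\scr G \times \scr H^\bullet$. Since $\Lm$ preserves finite products, we have:
\begin{equation} \label{eq:quotient}
\text{if $\scr H' \to \scr H$ is a motivic equivalence of groups, so is
$\scr G/\scr H' \to \scr G/\scr H$.}
\end{equation}

\begin{definition}
For $\scr G \in \Grp$ define $F_{\scr G} \in \PSh(\scr T)$ by
\[ F_{\scr G}(W,h) = \Map_{\PSh_*}(W/W_h, B\scr G) \wequi
   \scr G(W_h)/\scr G(W). \]
The \emph{rational Grassmannian} of $\scr G$ is
$\Grat(\scr G) = \Phi(F_{\scr G})$.
\end{definition}

The functor $\Grat: \Grp \to \Shv$ preserves sifted colimits, since the bar
construction does. By Lemma \ref{lem:stalks} its stalks are
\begin{equation} \label{eq:Grat-stalk}
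 \Grat(\scr G)(R) \wequi \colim_\Sigma \prod_{x \in \Sigma}
 \scr G(O_x^\circ)/\scr G(O_x).
\end{equation}

\begin{theorem} \label{thm:invariance}
If a morphism $\scr G \to \scr G'$ in $\Grp$ is a motivic equivalence, then so
is $\Grat(\scr G) \to \Grat(\scr G')$.
\end{theorem}
\begin{proof}
We treat two special cases, and then reduce to them.

(a) \emph{Let $G' \subset G$ be presheaves of discrete groups with the same
sheafification.} Then $G'(O_x) = G(O_x)$. By \eqref{eq:Grat-stalk}, the map
$\Grat(G') \to \Grat(G)$ is stalkwise the inclusion of the components
represented by elements of the groups $G'(O_x^\circ)$. By definition
$\Grat(G)$ is the colimit of the sheaves $\Fr(T)$ over all maps
$\xi: T \to F_G$. For $T = (W,h)$, represent $\xi$ by $g \in G(W_h)$. The
induced map $\Fr(T) \to \Grat(G)$ sends a set of arcs $\{\gamma_x\}$ to the
class of $(g(\gamma_x))_x$. So the preimage of $\Grat(G')$ is $\Fr^U(T)$, where
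$U = g^{-1}(G') \subset W_h$ is a covering sieve. By Proposition
\ref{prop:cover} and universality of colimits, $\Grat(G') \to \Grat(G)$ is a
colimit of motivic equivalences.

(b) \emph{$\Grat$ preserves $\A^1$-homotopies of homomorphisms.} Such a
homotopy is a homomorphism into a group $\scr H^{\A^1}$. Let $c$ be the
endofunctor $T \mapsto T \wedge \A^1_+$ of $\scr T$, so that
$F_{\scr H^{\A^1}} = c^*F_{\scr H}$. The natural maps
$\Fr(T) \times \A^1 \to \Fr(cT)$ induce
\[ \Phi(c^*F_{\scr H}) \times \A^1 \to \Phi(c_!c^*F_{\scr H})
   \to \Phi(F_{\scr H}). \]
This is a homotopy between the maps
$\Grat(\scr H^{\A^1}) \to \Grat(\scr H)$ given by evaluation at $0$ and at $1$.

(c) The reduction is formal; compare \cite[Lemma 2.10]{BH}. Write $*$ for the
coproduct in $\Grp$. Let $\scr W$ be the class of morphisms $u$ such that
$\Grat(u * \id_{\scr H})$ is a motivic equivalence for every $\scr H \in \Grp$.
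It contains the equivalences, satisfies two-out-of-three, and is closed under
sifted colimits. It is closed under finite coproducts, because
$u * u' = (u * \id)(\id * u')$. So it is closed under all colimits in the arrow
category, and hence under cobase change. That is, $\scr W$ is strongly
saturated.

Since $\Lm$ preserves finite products, it induces the localization of $\Grp$
onto the groups whose underlying presheaf is a motivic space. This is the
localization at the maps of free groups $\Free(v)$, where $v$ is the inclusion
of a Nisnevich covering sieve or a projection $X \times \A^1 \to X$. By
\cite[Proposition 5.5.4.15]{HTT} it suffices to show that
$\Free(v) \in \scr W$. Every $\scr H$ is an iterated sifted colimit of free
groups $\Free(Y)$ on presheaves of \emph{sets} $Y$. So we need only consider
the maps $\Free(v) * \id_{\Free(Y)} = \Free(v \amalg \id_Y)$ of presheaves of
discrete groups. If $v$ is a covering sieve, (a) applies. If $v$ is a
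projection, the map is an $\A^1$-homotopy equivalence of groups, and (b)
applies.
\end{proof}

\subsection*{Horrocks groups}
To relate $\Grat$ to loops we need a condition on torsors. For a Nisnevich
sheaf $\scr G \in \Grp$, a \emph{torsor} means in this section a section of
$B_\Nis \scr G = L_\Nis B\scr G$.

\begin{definition}
A Nisnevich sheaf $\scr G \in \Grp$ is a \emph{Horrocks group} if the following
holds for every stalk ring $R$ and every monic $f \in R[t]$: each
$\scr G$-torsor over $R[t]$ which becomes trivial over $R[t,1/f]$ is trivial.
\end{definition}

\begin{lemma} \label{lem:excision}
Let $\scr G \in \Grp$ be a Nisnevich sheaf, $R$ a stalk ring and $f \in R[t]$
monic. Let $O$ be a filtered colimit of \'etale $R[t]$-algebras, each of which
is isomorphic to $R[t]$ modulo $f$. Then
\[ \scr G(R[t,1/f])/\scr G(R[t]) \to \scr G(O[1/f])/\scr G(O) \]
is an inclusion of components. It is an equivalence if $\scr G$ is a Horrocks
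group.
\end{lemma}
\begin{proof}
For $C = R[t]$ or $C = O$, let $\Gamma_f(C)$ be the fibre of
$B_\Nis\scr G(C) \to B_\Nis\scr G(C[1/f])$. Nisnevich excision gives
$\Gamma_f(R[t]) \wequi \Gamma_f(O)$. The space $\scr G(C[1/f])/\scr G(C)$ is
the union of those components of $\Gamma_f(C)$ on which the underlying torsor
is trivial. Both claims follow.
\end{proof}

Put $s = t^{-1}$. For a ring $A$, let $A\langle t\rangle$ be the localization
of $A[t]$ at all monic polynomials. It equals $A[s]_{1+sA[s]}[1/s]$. We define
groups $L_0\scr G$, $L_0^+\scr G$, $L^-\scr G$, $\Lambda\scr G$ and
$\Lambda^-\scr G$ by evaluating $\scr G$ on
\[ A[t,t^{-1}], \qquad A[t], \qquad A[s], \qquad A\langle t\rangle, \qquad
   A[s]_{1+sA[s]}, \]
respectively. Scaling the variable shows that the maps from $\scr G$ to
$L_0^+\scr G$, $L^-\scr G$ and $\Lambda^-\scr G$ are $\A^1$-homotopy
equivalences. Evaluation at $1$ is a retraction of $\scr G \to L_0\scr G$. As
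observed in \cite[\S2]{Bac}, this implies
\begin{equation} \label{eq:Omega-quotient}
 \Omega_\Gm\scr G \wequi L_0\scr G/\scr G.
\end{equation}

For $X$ smooth affine and $f \in \scr O(X)[t]$ monic, the triple
$(V(f), \A^1_X, \id)$ is a section of $\Fr(\A^1_X, f)$ over $X$. It yields a
map $F_{\scr G}(\A^1_X,f) \to \Grat(\scr G)(X)$. These maps are natural in $X$,
and in $f$ ordered by divisibility. In the colimit over $f$ they give a map
$\Lambda\scr G/L_0^+\scr G \to \Grat(\scr G)$. We obtain a natural
transformation
\[ \theta_{\scr G}: \Omega_\Gm\scr G \wequi L_0\scr G/\scr G \to
   \Lambda\scr G/\scr G \to \Lambda\scr G/L_0^+\scr G \to \Grat(\scr G). \]

\begin{proposition} \label{prop:theta}
If $\scr G$ is a Horrocks group, then $\theta_{\scr G}$ is a motivic
equivalence.
\end{proposition}
\begin{proof}
The first of the three arrows is the top row of the square
\begin{equation*}
\begin{CD}
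L_0\scr G/\scr G @>>> \Lambda\scr G/\scr G \\
@VVV @VVV \\
L_0\scr G/L^-\scr G @>>> \Lambda\scr G/\Lambda^-\scr G.
\end{CD}
\end{equation*}
The vertical maps are motivic equivalences by \eqref{eq:quotient}. The bottom
map is an equivalence on stalks, by Lemma \ref{lem:excision} in the variable
$s$, with $f = s$ and $O = R[s]_{1+sR[s]}$. The second arrow is a motivic
equivalence by \eqref{eq:quotient}. By \eqref{eq:Grat-stalk} and Lemma
\ref{lem:weierstrass}, the third arrow is given on stalks by the colimit over
$f$ of the restriction maps
\[ \scr G(R[t,1/f])/\scr G(R[t]) \to
   \prod_{f(x) = 0} \scr G(O_x[1/f])/\scr G(O_x). \]
These are equivalences by Lemma \ref{lem:excision}, applied to the
henselization of $R[t]$ along $f$.
\end{proof}

We would like to apply this to $\Lm\scr G$ as well, but we do not know in
advance that $\Lm$ preserves Horrocks groups. We get around this by passing to
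identity components. Part (1) of the next lemma is Morel's argument
\cite[Lemma 6.1.4]{Mor}, and part (2) is due to Choudhury \cite{Cho}. We recall
the proofs to make clear that they work over every field.

\begin{lemma} \label{lem:motivic-groups}
Let $\scr H \in \Grp$ be a motivic space, with Nisnevich sheaf of connected
components $\pi$.
\begin{enumerate}
\item If $O$ is a local ring of a smooth $k$-scheme, with fraction field $K$,
then $\pi_0\scr H(O) \to \pi_0\scr H(K)$ is injective.
\item The map $\pi(X) \to \pi(k(X))$ is injective for $X$ smooth and connected,
and $\pi$ is $\A^1$-invariant.
\item If $\pi$ is trivial, then $\scr H$ is a Horrocks group.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An element of the kernel comes from a pointed map
$X/(X \setminus Z) \to \scr H$, where $O$ is a local ring of $X$ and $Z$ is
closed and nowhere dense. We apply Gabber's presentation lemma \cite{CHK, HK}.
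After shrinking $X$, it gives an \'etale map $X \to \A^1_V$ which is a
Nisnevich neighbourhood of $Z$, with $Z$ finite over $V$. Thus
$X/(X \setminus Z) \wequi \P^1_V/(\P^1_V \setminus Z)$. The map from $\A^1_V$
to this quotient is null, because $\A^1_V \to \P^1_V$ is motivically homotopic
to the constant map at $\infty$. Hence the map from $X$ is null.

(2) Injectivity follows from (1), applied to local lifts of a section. For
$\A^1$-invariance it then suffices to show that every
$\sigma \in \pi(\A^1_K)$ is constant, where $K = k(X)$. The section $\sigma$
lifts to $\scr H$ over a dense open subscheme, and over the henselizations at
the finitely many remaining points. These lifts are homotopic over the fraction
fields of the henselizations, so they glue. Thus $\sigma$ comes from
$\scr H(\A^1_K) \wequi \scr H(K)$.

(3) Use the notation of the proof of Lemma \ref{lem:excision}. Torsors over the
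stalk rings $O_x$ are trivial. So
$\Gamma_f(R[t]) \wequi \prod_{f(x)=0} \scr H(O_x[1/f])/\scr H(O_x)$, and
$\colim_f \Gamma_f(R[t]) \wequi \Grat(\scr H)(R)$. By (1) the spaces
$\scr H(O_x^\circ)$ are connected, and hence so is this colimit. Therefore
every point of $\Gamma_f(R[t])$ has trivial underlying torsor.
\end{proof}

\begin{theorem} \label{thm:horrocks}
If $\scr G$ is a Horrocks group, then the canonical map
$i: \Lm\Omega_\Gm\scr G \to \Omega_\Gm\Lm\scr G$ is an equivalence.
\end{theorem}
\begin{proof}
Put $\scr H = \Lm\scr G$, and let $\pi$ be its sheaf of connected components.
By Lemma \ref{lem:motivic-groups}(2), $\pi$ is a motivic space. Let $\scr N$
and $\scr H^0$ be the fibres of $\scr G \to \pi$ and $\scr H \to \pi$. Then
$\Lm\scr N \wequi \scr H^0$, and $\scr H^0$ is a Horrocks group by Lemma
\ref{lem:motivic-groups}(3).

\emph{The group $\scr N$ is a Horrocks group.} The map $\scr G \to \pi$ is
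surjective on stalks. So for a stalk ring $R$ we have an exact sequence of
pointed sets
\[ \pi_0\scr G(R[t]) \to \pi(R[t]) \to \pi_0B_\Nis\scr N(R[t]) \to
   \pi_0B_\Nis\scr G(R[t]). \]
The first map is onto, since $\pi(R[t]) = \pi(R)$. Hence the last map has
trivial kernel, which proves the claim.

\emph{The map $i$ is a monomorphism.} We apply Theorem \ref{thm:invariance} and
Proposition \ref{prop:theta} to $\scr N \to \scr H^0$, and find that
$\Lm\Omega_\Gm\scr N \wequi \Omega_\Gm\scr H^0$. Now $i$ is a map over the
motivic space $\Omega_\Gm\pi$, and the equivalence just obtained is the map it
induces on fibres over the base point. So $i$ has contractible fibre. Being a
morphism of groups, it is a monomorphism.

\emph{The map $i$ has a retraction.} The composite
$\Lm(\theta_{\scr H}) \circ i$ is $\Lm$ of
\[ \Omega_\Gm\scr G \xrightarrow{\theta_{\scr G}} \Grat(\scr G) \to
   \Grat(\scr H). \]
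It is an equivalence by Proposition \ref{prop:theta} and Theorem
\ref{thm:invariance}. So there is a map $r$ with $ri \wequi \id$.

\emph{The map $i$ is surjective on $\pi_0$ over function fields.} Let $K$ be
the function field of a smooth connected scheme. Let $O$ be the henselization
of $K[t]$ at the origin, and $K' = O[1/t]$. Consider
\begin{equation*}
\begin{CD}
\scr G(K[t,t^{-1}])/\scr G(K[t]) @>>> \scr G(K')/\scr G(O) \\
@VVV @VVV \\
\scr H(K[t,t^{-1}])/\scr H(K[t]) @>>> \scr H(K')/\scr H(O).
\end{CD}
\end{equation*}
By Lemma \ref{lem:excision}, the top map is an equivalence and the bottom map
is injective on $\pi_0$. The right map is surjective on $\pi_0$, because $K'$
is a filtered colimit of function fields, which are stalk rings. Hence the left
map is surjective on $\pi_0$. Its target is $(\Omega_\Gm\scr H)(K)$, by
\eqref{eq:Omega-quotient} and $\A^1$-invariance. Every component of its source
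is hit by $(\Omega_\Gm\scr G)(K)$. This proves the claim.

Finally let $\pi'$ be the sheaf of connected components of $\Omega_\Gm\scr H$.
By the last two paragraphs, the endomorphism of $\pi'$ induced by $ir$ is the
identity over function fields. By Lemma \ref{lem:motivic-groups}(2), applied to
$\Omega_\Gm\scr H$, it is the identity. So the monomorphism $i$ is surjective
on sheaves of connected components, and is an equivalence.
\end{proof}

\section{Affine Grassmannians}
\label{sec:grassmann}

In this section torsors under smooth group schemes are taken in the \'etale
topology. They are represented by algebraic spaces.

\begin{definition}
Let $G$ be a smooth separated group scheme of finite presentation over some
base. For an affine scheme $\Spec A$ over the base, $\Gr_G(A)$ is the set of
isomorphism classes of pairs $(E,\alpha)$, where $E$ is a $G$-torsor over
$A[t]$ and $\alpha \in E(A[t,t^{-1}])$. It is pointed by the trivial pair.
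\end{definition}

This functor commutes with filtered colimits in $A$. The pairs with $E$ trivial
form the subpresheaf $L_0G/L_0^+G$. If $G$ is affine, Beauville--Laszlo gluing
identifies $\Gr_G$ with the sheafification of
$A \mapsto G(A(\!(t)\!))/G(A[\![t]\!])$, which is the definition used in
\cite{Bac}; see \cite[\S\S1.3--1.4]{Zhu} and \cite{Ces}.

We need the following result. For reductive groups it goes back to Grothendieck
and Harder.

\begin{theorem}[{Bouthier--\v{C}esnavi\v{c}ius--Scavia
\cite[Theorem 1.3.1]{BCS}}] \label{thm:BCS}
Let $H$ be a smooth group over a field $\kappa$. Suppose that its largest
smooth connected affine subgroup has no nontrivial split unipotent normal
subgroup. Then every $H$-torsor over $\P^1_\kappa$ which is trivial at a
$\kappa$-point is induced from $\scr O(1)$ along a homomorphism $\Gm \to H$.
\end{theorem}

We pass from fields to henselian rings by modifying a torsor until its closed
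fibre is trivial. This technique is taken from work on the Grothendieck--Serre
conjecture \cite{FP, CF, BCS}. No isotropy is needed here, because cocharacters
lift over henselian rings.

\begin{proposition} \label{prop:horrocks}
Let $R$ be a Noetherian henselian local ring. Let $G$ be either a smooth group
of finite type over a subfield $k \subset R$, or a reductive $R$-group scheme.
If $f \in R[t]$ is monic, then every $G$-torsor $E$ over $R[t]$ which is
trivial over $R[t,1/f]$ is trivial.
\end{proposition}
\begin{proof}
Let $\m$ be the maximal ideal and $\kappa$ the residue field of $R$.

We first show that every cocharacter of $G_\kappa$ lifts to $R$. If $G$ is
affine, the functor of cocharacters is a smooth scheme
\cite[XI, Corollaire 4.2]{SGA3}, and Hensel's lemma applies. Otherwise $G$ is
defined over $k$; let $G' \subset G^0$ be the largest smooth connected affine
normal $k$-subgroup. The quotient $G^0/G'$ is a pseudo-abelian variety. By
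\cite[Theorem 2.1]{Tot} it is an extension of a unipotent group by an abelian
variety, so it has no nontrivial cocharacter over any field. Thus cocharacters
of $G_\kappa$ land in $G'_\kappa$, and we are in the affine case.

Let $U$ be the largest split unipotent normal subgroup of the largest smooth
connected affine subgroup of $G_\kappa$. Its formation commutes with separable
algebraic extensions \cite[Corollary B.3.5]{CGP}, so it is normal in
$G_\kappa$. The group $H = G_\kappa/U$ satisfies the hypothesis of Theorem
\ref{thm:BCS}. Every cocharacter of $H$ lifts to $G_\kappa$, since a maximal
torus in an extension of $\Gm$ by $U$ maps isomorphically onto $\Gm$.

Extend $E$ to $\P^1_R$ by gluing it to the trivial torsor over
$\P^1_R \setminus V(f)$. We apply Theorem \ref{thm:BCS} to the $H$-torsor
$E_\kappa/U$. It gives a cocharacter $\bar\mu$ of $H$, and sections $\bar e_0$
over $\P^1_\kappa \setminus \infty$ and $\bar e_\infty$ over
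$\P^1_\kappa \setminus 0$, such that $\bar e_0 = \bar e_\infty \bar\mu(t)$.
Lift $\bar\mu$ to a cocharacter $\mu$ of $G$ over $R$.

Let $O$ be the henselization of $\P^1_R$ along $\infty$, which is a henselian
local ring. The restriction of $\bar e_\infty$ to $O/\m O$ lifts to $E$,
because $U$ is split unipotent. It lifts further to some $e \in E(O)$, because
$E_O \cong G_O$ is smooth. Let $E'$ be the torsor over $\P^1_R$ obtained by
gluing $E|_{\A^1_R}$ to the trivial torsor over $O$, along the section
$e\mu(t)$ over $\Spec O \setminus \infty$.

By construction $\bar e_0$ extends to a global section of $E'_\kappa/U$. Its
preimage in $E'_\kappa$ is a $U$-torsor over $\P^1_\kappa$. This torsor is
trivial, since $H^1(\P^1_\kappa, \scr O) = 0$. So $E'_\kappa$ has a section.
The sections of $E'$ over $\P^1$ are parametrized by a separated algebraic
space locally of finite presentation over $R$; it is an open part of the
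Hilbert functor \cite[\S6]{Art}. At our $\kappa$-point this space is smooth,
because the obstruction group $H^1(\P^1_\kappa, \scr O) \otimes
\mathrm{Lie}(G_\kappa)$ vanishes. By Hensel's lemma $E'$ is trivial. Since $E$
and $E'$ agree over $\A^1_R$, we are done.
\end{proof}

\begin{corollary} \label{cor:grassmann}
Let $G$ be a smooth $k$-group of finite type. Then $G$ is a Horrocks group, and
\[ \Omega_\Gm G \cong L_0G/G \to L_0G/L_0^+G \to \Gr_G \]
is a motivic equivalence.
\end{corollary}
\begin{proof}
The first claim is a special case of Proposition \ref{prop:horrocks}. That
proposition, with $f = t$, also shows that the last arrow is bijective on
stalks. The other arrow is a motivic equivalence by \eqref{eq:quotient}; the
actions are free, so orbits and homotopy orbits agree.
\end{proof}

\section{Main result}
\label{sec:main}

\begin{theorem} \label{thm:main}
Let $k$ be any field and $G$ any smooth $k$-group scheme of finite type. Then
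the canonical maps
\[ \rho(\Gr_G) \leftarrow \Lm\Omega_\Gm G \to
   \Omega_\Gm\Lm G = R^{\A^1}\Omega_\Gm G \]
are equivalences in $\Spc(k)_*$. They are natural in $G$.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:grassmann}, the left map is an equivalence and $G$ is a
Horrocks group. The right map is then an equivalence by Theorem
\ref{thm:horrocks}.
\end{proof}

\begin{example}
Groups not covered by \cite{Bac} include $\mathrm{SL}_1(D)$ and
$\mathrm{PGL}_1(D)$ for a central division algebra $D \ne k$, and the spin
groups of anisotropic nondegenerate quadratic forms of rank at least three.
They also include the compact real forms of semisimple groups, and the
non-reductive pseudo-reductive groups over imperfect fields.
\end{example}

\begin{remark} \label{rmk:nonsmooth}
An arbitrary $k$-group scheme $G$ of finite type has a largest smooth closed
subgroup $G'$, which has the same points as $G$ on smooth $k$-schemes
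\cite[Lemma C.4.1]{CGP}. So Theorem \ref{thm:main} gives
$R^{\A^1}\Omega_\Gm G \wequi \rho(\Gr_{G'})$.
\end{remark}

\subsection*{Other base schemes}
A regular scheme of positive characteristic has imperfect residue fields in
general. The next result therefore uses Theorem \ref{thm:main} over such
fields.

\begin{corollary} \label{cor:base}
Let $S$ be either a regular Noetherian scheme over a field, or the spectrum of
a Dedekind ring whose residue fields at maximal ideals are finite. For every
reductive $S$-group scheme $G$, the maps of Theorem \ref{thm:main} give an
equivalence $R^{\A^1}\Omega_\Gm G \wequi \rho(\Gr_G)$ in $\Spc(S)_*$.
\end{corollary}
\begin{proof}
Let $A$ be a ring and $G$ a reductive $A$-group scheme. Form $\Lm$ on smooth
affine $A$-schemes, and call $(A,G)$ \emph{good} if both maps
\[ (\Lm\Gr_G)(A) \leftarrow (\Lm\Omega_\Gm G)(A) \to (\Omega_\Gm\Lm G)(A) \]
are equivalences. The functors $\Sing$ and $L_\Nis$ make sense for presheaves
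on all affine schemes over a base. They commute with restriction to the smooth
affine schemes over any given one, and they preserve the property of commuting
with filtered colimits of rings. The same is then true of $\Lm$. So good pairs
are stable under filtered colimits. Moreover, if $A$ is Noetherian of finite
dimension, goodness can be checked on the henselizations of its local rings. We
must show that $(A,G_A)$ is good whenever $\Spec A$ is smooth over $S$.

Suppose that $A$ is regular and contains a field. By Popescu's theorem
\cite[Tag 07GC]{Stacks} we may assume that $A$ is smooth over the prime field.
We may then replace $A$ by one of its stalk rings. The residue field $\kappa$
is separably generated over the prime field, so $A$ is isomorphic to the
henselization of some $\A^n_\kappa$ at the origin. A reductive group scheme
over a henselian local ring is determined by its closed fibre
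\cite[XXIV, Proposition 1.21]{SGA3}. Thus $G$ comes from $\kappa$, and $(A,G)$
is good by Theorem \ref{thm:main} over $\kappa$.

In the Dedekind case, it remains to treat smooth algebras over a henselian
discrete valuation ring $V$ with finite residue field, with $G$ defined over
$V$. The left map is an equivalence by the proof of Corollary
\ref{cor:grassmann}. For the right map we can use the argument of \cite{Bac}.
By Lang's theorem and Hensel's lemma, $G$ is quasi-split. For such groups
$H^1_\Nis(-,G)$ is $\A^1$-invariant on smooth affine $V$-schemes
\cite[\S1]{GL}. This implies that $\Lm G \wequi \Sing G$ on these schemes
\cite[Theorem 2.4.2]{AHW2}. Finally
$\Omega_\Gm \Sing G \wequi \Sing \Omega_\Gm G$, by \eqref{eq:Omega-quotient}.
\end{proof}

\begin{remark}
We do not prove Corollary \ref{cor:base} over singular bases, nor over a
discrete valuation ring of mixed characteristic when the closed fibre of $G$ is
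not isotropic. The proof of Lemma \ref{lem:moving} needs a base field. Over a
discrete valuation ring, $b$ may vanish on the whole closed fibre of $W$, and
then so do all the $b_\alpha$.
\end{remark}

\subsection*{Motives}
Let $k$ be perfect of exponential characteristic $p$, and let $G$ be reductive.
We write $M$ for the unreduced motive in $\DM(k,\Z[1/p])$. Let $\Xi$ be the set
of cocharacters of $G_{\bar k}$, modulo conjugation and the Galois action. For
$\mu \in \Xi$, the $G_{\bar k}$-orbits of the points $\mu'(t) \in
\Gr_G(\bar k)$, with $\mu'$ in the class $\mu$, form a finite disjoint union of
flag varieties. This union descends to a smooth projective $k$-variety $Y_\mu$.
Put
\[ d(\mu) = \sum_{\langle\alpha,\mu\rangle > 0}
   \big(\langle\alpha,\mu\rangle - 1\big), \]
where $\alpha$ runs through the roots of a maximal torus containing the image
of $\mu$.

\begin{corollary} \label{cor:motive}
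For every reductive group $G$ over a perfect field $k$,
\[ M(R^{\A^1}\Omega_\Gm G) \wequi \bigoplus_{\mu \in \Xi}
   M(Y_\mu)(d(\mu))[2d(\mu)] \in \DM(k,\Z[1/p]). \]
\end{corollary}
\begin{proof}
We adapt the computation in \cite[\S4]{Bac}. The orbits of the positive loop
group \cite[\S2.1]{Zhu} descend to a stratification of
$(\Gr_G)_{\mathrm{red}}$ by smooth $k$-varieties $C_\mu$, $\mu \in \Xi$. Loop
rotation contracts $C_\mu$ onto its fixed locus $Y_\mu$. This makes $C_\mu$ an
affine space bundle of rank $d(\mu)$ over $Y_\mu$ \cite{Hes}. Hence its motive
with compact support is $M^c(C_\mu) \wequi M(Y_\mu)(d(\mu))[2d(\mu)]$.

The closure of each stratum is projective and is a finite union of strata. So
we can enumerate $\Xi$ in such a way that each
$X_j = C_{\mu_1} \cup \dots \cup C_{\mu_j}$ is closed and projective. On smooth
affine schemes $\Gr_G$ is the union of the $X_j$. It is shown in
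\cite[\S4]{Bac} that the $\Z[1/p]$-linear motive of such a union is the colimit
of the motives of the possibly singular varieties $X_j$. With Theorem
\ref{thm:main} we get $M(R^{\A^1}\Omega_\Gm G) \wequi \colim_j M^c(X_j)$.

It remains to split the localization triangles
$M^c(X_{j-1}) \to M^c(X_j) \to M^c(C_{\mu_j})$ \cite{Kel}. By induction and
duality, the boundary map lies in a sum of motivic cohomology groups
$H^{2q+1}(Y_{\mu_j} \times Y_{\mu_l}, \Z[1/p](q))$ with $l < j$. These groups
vanish, since the varieties are smooth.
\end{proof}

\begin{example}
Let $D$ be a quaternion division algebra over a perfect field $k$, with conic
$C$, and let $G = \mathrm{SL}_1(D)$. Then $\Gr_G$ has only one $k$-point,
whereas
\[ M(R^{\A^1}\Omega_\Gm G) \wequi \Z[1/p] \oplus
   \bigoplus_{n \ge 1} M(C)(2n-1)[4n-2]. \]
\end{example}

\end{document}
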